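\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\q}{\mathbf q}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}

\begin{document}

\title{Threshold for inter-band self-trapping of a two-band lattice polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lifetime of a polaron prepared in the upper band of an optical lattice immersed in a Bose-Einstein condensate. A Lang-Firsov transformation combined with a Lindblad equation predicts that this polaron is trapped in its band when the impurity-phonon coupling $\kappa$ is large. Here we treat the same two-band Fr\"ohlich Hamiltonian with rigorous error bounds, keeping the hopping, the gapless phonon continuum and all orders of the inter-band coupling. We define the lifetime by the loss of a fixed small fraction of the upper-band population. It is controlled by one energy, the band gap $\Delta$ in the frozen phonon cloud. For positive $\Delta$ of order $\kappa^2$, the lifetime lies between two exponentials of $\kappa^2$. For $|\Delta|\lesssim\kappa$ it is of order $1/\kappa$. For negative $\Delta$ of order $\kappa^2$ it is $\lambda^{-1}\ln\kappa+O(1)$ with an explicit rate $\lambda$, although the Lindblad rate remains exponentially small. At fixed bare gap in a deep lattice, \textit{inter-band self-trapping} is absent once the ratio of transverse to longitudinal lattice depth exceeds $7.1$. This includes the lattice for which the effect was proposed.
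\end{abstract}

\maketitle

\section{Introduction}

Mixtures of ultracold atoms make it possible to couple a lattice particle to a phonon bath of adjustable strength. An impurity in a Bose-Einstein condensate (BEC) deforms the surrounding gas and forms a polaron, with reduced hopping and bath-induced interactions \cite{Bruderer}. The same phonons carry energy away from excited Bloch bands. This process has been proposed for cooling \cite{Griessner,Lena}, and bath-induced motional relaxation has been observed \cite{Scelle,Chen}.

Yin, Cocks and Hofstetter \cite{Yin} studied both effects in a two-band Fr\"ohlich model. They removed the intra-band coupling by a variational Lang-Firsov transformation and computed the inter-band relaxation rate from a Lindblad equation. This rate is suppressed at strong coupling, an effect they named inter-band self-trapping. They noted that the Lindblad equation gives only qualitative information in this limit. The reason is that one constant $\kappa$ multiplies both the intra- and the inter-band coupling, so the term treated as a perturbation grows together with the dressing.

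Related problems have been approached in several ways. Exponentially slow relaxation at strong coupling has been found in few-level models from reaction-coordinate master equations \cite{Min,Stewart}. Rigorous results cover relaxation at weak coupling \cite{DeRoeck}, times of order $1/\kappa$ for one strong coupling operator \cite{Merkli}, and the motion of the Fr\"ohlich polaron on its lowest adiabatic level \cite{Leopold}. Exponentially narrow resonances have been established for molecules with finitely many vibrational coordinates \cite{Martinez,Grigis}. None of these results gives the lifetime of an excited polaron with two strong, non-commuting couplings to a gapless field.

We determine this lifetime for the Hamiltonian of Ref.~\cite{Yin}, without a Born, Markov or rotating-wave approximation. We prove that self-trapping occurs on one side of a threshold and fails on the other, and we locate the threshold in closed form. The physical ingredients are known from molecular physics. The two sides correspond to the inverted and normal regions of Marcus \cite{Marcus}. Metastability on an upper adiabatic surface goes back to Slonczewski \cite{Slonczewski}. The instability on the other side is of pseudo-Jahn-Teller type \cite{Opik}, and it develops on the logarithmic time scale familiar from hyperbolic fixed points \cite{DeBievre}. Our contribution is the control of these mechanisms for the full quantum field, and the resulting criterion and lifetimes.

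Section~\ref{sec:H} introduces the Hamiltonian and the initial state. Section~\ref{sec:life} states the main result and compares it with the Lindblad rate. In Sec.~\ref{sec:lattice} we evaluate the threshold for an optical lattice, and we conclude in Sec.~\ref{sec:end}. The longer derivations are given in the appendices.

\section{Effective Hamiltonian}\label{sec:H}

\subsection{Impurity and phonon bath}

We consider one impurity on a chain with spacing $d$, coupled to a three-dimensional BEC at zero temperature, and set $\hbar=1$. The state $|j,\alpha\rangle$ has site $j$ and band $\alpha=0,1$. We write $R=jd$ for the position, $P_\alpha$ for the band projectors, and $L$ for the operator that takes $|j,1\rangle$ to $|j,0\rangle$. The Hamiltonian of Ref.~\cite{Yin} is
\begin{align}
H&=K+\varepsilon^\Delta P_1+H_B+\kappa\int d^3q\,w_\q\,(D_\q b_\q+D_\q^\dagger b_\q^\dagger),\label{H}\\
D_\q&=e^{iq_xR}\,[1-u^2P_1+iu(L+L^\dagger)],\qquad u\equiv q_x\sigma_x/\sqrt2 .
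\end{align}
Here $K$ is the nearest-neighbor hopping with amplitudes $J^0,J^1$, the bare gap is $\varepsilon^\Delta$, and $H_B=\int d^3q\,\omega_\q b_\q^\dagger b_\q$. The dispersion and form factor are
\begin{equation}
\omega_\q=\frac{q\sqrt{q^2+4/\xi^2}}{2m_B},\qquad
w_\q^2=\frac{q^2\,e^{-\sigma_\perp^2q_\perp^2/2-u^2}}{2(2\pi)^3m_B^3\,\xi\,\omega_\q},
\end{equation}
with boson mass $m_B$, healing length $\xi$ and oscillator lengths $\sigma_\perp\le\sigma_x$. The coupling constant is $\kappa^2=g_{IB}^2m_B/(g_B\xi)$.

We take $\kappa\to\infty$ at fixed $m_B,\xi,\sigma_x,\sigma_\perp,d$ and $J^\alpha$. The ratio $\eta\equiv\varepsilon^\Delta/\kappa^2\ge0$ is only required to stay bounded. This covers both a fixed bare gap and a gap comparable to the polaron energy. The letters $c,C$ denote positive constants, independent of $\kappa$ and of time, whose values may change from line to line.

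We use the fields $\phi(f)=\int d^3q\,(f^*b_\q+fb_\q^\dagger)$, for which $[\phi(f),\phi(f')]=2i\,{\rm Im}\langle f,f'\rangle$. For matrices $F_\q$, the Cauchy-Schwarz inequality gives
\begin{equation}
\Big\|\int d^3q\,F_\q b_\q\Psi\Big\|\le\Big(\int d^3q\,\frac{\|F_\q\|^2}{\omega_\q}\Big)^{1/2}\|H_B^{1/2}\Psi\|.\label{CS}
\end{equation}
Together with the commutation relations, this yields the standard bounds
\begin{equation}
\|\phi(f)\Psi\|\le C\|(H_B+1)^{1/2}\Psi\|,\qquad
\|\phi(f)\phi(f')\Psi\|\le C\|(H_B+1)\Psi\|\label{fields}
\end{equation}
for all form factors that occur below.

\subsection{Upper-band polaron and vertical gap}

The initial state $\Psi_0$ is the Lang-Firsov polaron in the upper band. It is the product of $|0,1\rangle$ and the coherent state with $\langle b_\q\rangle=-\kappa w_\q(1-u^2)/\omega_\q$. With $\Psi(t)=e^{-iHt}\Psi_0$, we define the lower-band population and the lifetime by
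\begin{equation}
\PP(t)=\|P_0\Psi(t)\|^2,\qquad \tau_p=\inf\{t\ge0:\PP(t)\ge p\}.
\end{equation}

We introduce the moments
\begin{equation}
\mu_k=\int d^3q\,\frac{w_\q^2u^{2k}}{\omega_\q},\qquad \mu\equiv\mu_0-2\mu_1+\mu_2 ,
\end{equation}
and displace the phonons so that $\Psi_0=|0,1\rangle\otimes\Omega$, where $\Omega$ is the vacuum. After subtracting the constant $\varepsilon^\Delta-\kappa^2\mu$, the Hamiltonian is exactly
\begin{equation}
H=H_B+K+\kappa^2h+\kappa\Phi.\label{Hd}
\end{equation}
Both $h$ and $\Phi$ are diagonal in the site index, with $2\times2$ blocks
\begin{align}
h_j&=2\mu-\eta P_0-2O_j,\qquad O_j=\int d^3q\,\frac{w_\q^2}{\omega_\q}(1-u^2)D_\q\big|_{R=jd},\\
\Phi_j&=\int d^3q\,w_\q\,[D_\q-(1-u^2)]_{R=jd}\;b_\q+{\rm h.c.}
\end{align}
On the initial site they reduce to
\begin{equation}
\kappa^2h_0+\kappa\Phi_0=[\kappa\phi(f_e)-\Delta]P_0+\kappa\phi(f_o)(L+L^\dagger),\label{site0}
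\end{equation}
with the even and odd form factors $f_e=u^2w_\q$ and $f_o=-iuw_\q$, and with
\begin{equation}
\Delta=\varepsilon^\Delta+2\kappa^2(\mu_1-\mu_2),\qquad \delta\equiv\Delta/\kappa^2 .\label{Delta}
\end{equation}
We call $\Delta$ the \textit{vertical gap}. It is the energy released by an inter-band transition while the phonon cloud is held fixed. It differs from the gap between the two relaxed polarons used in Ref.~\cite{Yin}, which is $\varepsilon_{\rm P}^\Delta=\Delta+\kappa^2\mu_2$.

We assume that no level on another site is resonant with the initial one:
\begin{equation}
g\equiv\inf_{j\ne0}{\rm dist}(0,{\rm spec}\,h_j)\ge c.\label{NR}
\end{equation}
By the Riemann-Lebesgue lemma, $O_j\to0$ as $|j|d\to\infty$. Equation~(\ref{NR}) therefore holds in a sufficiently deep lattice, where $d\gg\sigma_x$, whenever $\eta$ stays away from $2\mu$. Appendix~\ref{app:NR} verifies it for the lattice of Ref.~\cite{Yin}.

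\section{Lifetime of the upper-band polaron}\label{sec:life}

\subsection{Adiabatic surfaces}

A classical picture indicates what to expect. The fields $y=\phi(f_o)/\kappa$ and $z=\phi(f_e)/\kappa$ commute. Minimizing the classical phonon energy at given $y,z$ and diagonalizing Eq.~(\ref{site0}) gives two surfaces,
\begin{equation}
\frac{\mathcal E_\pm}{\kappa^2}=\frac{y^2}{4\mu_1}+\frac{z^2}{4\mu_2}+\frac{z-\delta}{2}\pm\sqrt{\frac{(z-\delta)^2}{4}+y^2}.
\end{equation}
The polaron sits at $y=z=0$ with energy zero. For $\delta>0$ this is the minimum of $\mathcal E_+$. For $\delta<0$ it is a stationary point of $\mathcal E_-$, where the coefficient of $y^2$ is $1/(4\mu_1)-1/|\delta|$.

We show in Sec.~\ref{sec:lattice} that $\mu_2<\frac32\mu_1$. For $\delta<0$ this implies $|\delta|<\mu_1$, so the stationary point is always a saddle. The equation
\begin{equation}
\frac4{|\delta|}\int d^3q\,\frac{\omega_\q|f_o|^2}{\omega_\q^2+\lambda^2}=1\label{lambda}
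\end{equation}
then has exactly one root $\lambda>0$, since its left side decreases from $4\mu_1/|\delta|>4$ to zero. We also define
\begin{equation}
\mathcal A=\frac{\sqrt{N_1}}{8\lambda N_2},\qquad
N_1=\int\frac{d^3q\,|f_o|^2}{\omega_\q^2+\lambda^2},\qquad
N_2=\int\frac{d^3q\,\omega_\q|f_o|^2}{(\omega_\q^2+\lambda^2)^2}.
\end{equation}

\subsection{Three strong-coupling regimes}

\begin{theorem}
In each of the following cases there is $p_0>0$ such that the statements hold for every $p\in(0,p_0)$ and all sufficiently large $\kappa$.

{\rm(a)} Let $\delta\ge c$ and assume Eq.~(\ref{NR}). Then, with a constant $c_1>0$,
\begin{equation}
\PP(t)\le\frac C{\kappa^2}\quad\text{for }0\le t\le e^{c_1\kappa^2},\qquad
e^{c_1\kappa^2}\le\tau_p\le e^{2m_B\sigma_\perp^2\Delta}.\label{resA}
\end{equation}

{\rm(b)} Let $|\Delta|\le C\kappa$. Let $Y_0,Z_0$ be independent centered Gaussians with variances $\|f_o\|^2,\|f_e\|^2$, and put $\nu^2=(Z_0-\Delta/\kappa)^2+4Y_0^2$. Then
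\begin{equation}
\PP(s/\kappa)=\mathbb E\Big[\frac{4Y_0^2}{\nu^2}\sin^2\frac{\nu s}2\Big]+O\Big(\frac{(1+s)^3}\kappa\Big),\qquad
\tau_p=\frac{\sqrt p}{\kappa\|f_o\|}\,[1+O(p)].\label{resB}
\end{equation}

{\rm(c)} Let $\delta\le-c$ and assume Eq.~(\ref{NR}). Then, for $0\le t\le\lambda^{-1}\ln\kappa$,
\begin{equation}
\sqrt{\PP(t)}=\mathcal A\,\frac{e^{\lambda t}}\kappa+O\Big(\frac{e^{2\lambda t}}{\kappa^2}+\frac{1+t^2}\kappa\Big),\qquad
\tau_p=\frac1\lambda\ln\frac{\kappa\sqrt p}{\mathcal A}+O(\sqrt p).\label{resC}
\end{equation}
\end{theorem}

At fixed bare gap these cases are exhaustive. They correspond to $\mu_1>\mu_2$, $\mu_1=\mu_2$ and $\mu_1<\mu_2$.

Case (a) is inter-band self-trapping, proved in Appendix~\ref{app:A}. The upper bound on $\tau_p$ comes from the emission of single phonons with energy near $\Delta$. Together the two bounds show that $\ln\tau_p$ is of exact order $\kappa^2$.

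In case (c), vacuum fluctuations of the odd phonon modes are amplified until they mix the bands. The onset law remains valid until the transferred population has reached a value independent of $\kappa$. The proof is in Appendix~\ref{app:B}.

Case (b) extends the short-time limit of Ref.~\cite{Merkli} to two non-commuting couplings, and its derivation is brief. Write Eq.~(\ref{site0}) as $\kappa\mathcal V$. The first two derivatives of $e^{-is\mathcal V}$ with respect to the fields are bounded by $Cs$ and $Cs^2$. The commutator formula (\ref{comm}) below then gives $\|H_Be^{-is\mathcal V}\Psi_0\|\le C(1+s)^2$. By Duhamel's formula,
\begin{equation}
\|\Psi(s/\kappa)-e^{-is\mathcal V}\Psi_0\|\le\frac1\kappa\int_0^sds'\,\|(H_B+K)e^{-is'\mathcal V}\Psi_0\|\le\frac{C(1+s)^3}\kappa .
\end{equation}
In the vacuum, $\phi(f_o)$ and $\phi(f_e)$ are independent Gaussians. The Rabi formula gives the expectation in Eq.~(\ref{resB}), which equals $\|f_o\|^2s^2+O(s^4)$. This determines $\tau_p$.

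\subsection{Comparison with the Lindblad rate}

With the variational parameters at their strong-coupling value $1$, the relaxation rate of Ref.~\cite{Yin} reads
\begin{equation}
\gamma^{\rm P}=2\kappa^2\,{\rm Re}\int_0^\infty\! dt\,e^{i\varepsilon^\Delta_{\rm P}t}\int d^3q\,|f_o|^2e^{-i\omega_\q t}\,
\exp\Big[\kappa^2\!\int d^3q'\,\frac{f_e^2}{\omega_{\q'}^2}\big(e^{-i\omega_{\q'}t}-1\big)\Big].
\end{equation}
The last factor is $\mathbb E\,e^{-iWt}$ for a compound Poisson variable $W$ with mean $\kappa^2\mu_2$. Hence $\gamma^{\rm P}=2\pi\kappa^2\,\mathbb E\,\rho_o(\varepsilon_{\rm P}^\Delta-W)$, where $\rho_o(\omega)=\int d^3q\,|f_o|^2\delta(\omega-\omega_\q)$.

The density $\rho_o$ vanishes for $\omega<0$ and decays exponentially. Thus $\rho_o(\omega)\le Ce^{-\beta\omega}$ for small $\beta$ of either sign, and
\begin{equation}
\gamma^{\rm P}\le C\kappa^2e^{-\beta\varepsilon_{\rm P}^\Delta}\,\mathbb E\,e^{\beta W}\le C\kappa^2e^{-\beta\Delta+C\beta^2\kappa^2}.
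\end{equation}
Choosing $\beta$ small and of the same sign as $\Delta$ shows that $\gamma^{\rm P}$ is exponentially small in both cases (a) and (c). In case (c) the Lindblad equation therefore predicts an exponentially long lifetime where the true one is logarithmic. It misses the feedback of the band mixing on the odd phonons.

\section{Self-trapping threshold in an optical lattice}\label{sec:lattice}

We now evaluate the sign of $\Delta$. The ratio $w_\q^2/\omega_\q$ is a Gaussian divided by $q^2+4/\xi^2$. Writing this denominator as a Laplace integral and integrating over $\q$ gives
\begin{equation}
\mu_k=\frac{\sqrt2\,\Gamma(k+\frac12)}{4\pi^2m_B\xi\sigma_x}\,\mathcal K_k,\qquad
\mathcal K_k=\int_0^\infty\frac{e^{-\ell t}\,dt}{(r+t)(1+t)^{k+1/2}}.\label{muk}
\end{equation}
Here $\ell=2\sigma_x^2/\xi^2$ and $r=\sigma_\perp^2/\sigma_x^2=(V_x/V_\perp)^{1/2}$, where $V_x$ and $V_\perp$ are the lattice depths.

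It follows that $\mu_2/\mu_1$ is $3/2$ times the average of $1/(1+t)$ with weight $e^{-\ell t}(r+t)^{-1}(1+t)^{-3/2}$. In particular $\mu_2<\frac32\mu_1$. Raising $\ell$ or lowering $r$ multiplies the weight by a decreasing function of $t$, and so raises the average. A shorter healing length and a tighter transverse confinement both act against self-trapping.

The most favorable case is $\ell=0$. With $s^2=1-r$, the substitution $v=(1+t)^{-1/2}$ gives $\mathcal K_k=2\int_0^1dv\,v^{2k}/(1-s^2v^2)$, and
\begin{equation}
\frac{\mu_2}{\mu_1}=\frac{3({\rm artanh}\,s-s)-s^3}{2s^2({\rm artanh}\,s-s)}.
\end{equation}
This ratio increases from $9/10$ at $r=1$ to $3/2$ as $r\to0$. It equals one when
\begin{equation}
{\rm artanh}\,s=\frac{s(3-s^2)}{3-2s^2},\qquad\text{that is,}\qquad s^2\approx0.6244,\quad \frac{V_\perp}{V_x}\approx7.09 .
\end{equation}
At fixed bare gap, a deep lattice below this anisotropy shows self-trapping if the healing length is large enough. Above it, the polaron is unstable at strong coupling for every healing length and every mass ratio.

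Reference~\cite{Yin} uses $V_\perp/V_x=25$, for which $\mu_2/\mu_1\ge1.06$. Its strong-coupling limit is therefore case (c).

The finite couplings considered there are not yet asymptotic. As an estimate, take Cs in Rb with a $1064$\,nm lattice laser, scattering length $a_B=0.2a_0$, density $10^{14}\,{\rm cm}^{-3}$ and the limiting value $\kappa=255$. One finds $\Delta\approx-6\varepsilon^\Delta$, while its fluctuation is $\kappa\|f_e\|\approx20\varepsilon^\Delta$. These parameters are closest to case (b).

\section{Conclusions}\label{sec:end}

We have determined when the two-band Fr\"ohlich Hamiltonian exhibits inter-band self-trapping. A positive vertical gap protects the upper-band polaron for a time exponential in $\kappa^2$, to all orders in the inter-band coupling. A negative vertical gap leads to decay after a time $\lambda^{-1}\ln\kappa$. The Lindblad rate is exponentially small on both sides and does not detect this change. At fixed bare gap, the side is selected by the lattice geometry and the healing length.

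The results concern one impurity at zero temperature. We have not found the optimal constant in the exponent of case (a), and we have not followed the state beyond the loss of a fixed small fraction of its population. They are also statements about the two-band model. Case (c) requires $\varepsilon^\Delta<\kappa^2\mu_1$, where higher bands of a real lattice take part as well. Case (a) includes the range $\varepsilon^\Delta\gg\kappa^2\mu_1$, which is the natural one for a two-band description.

\appendix

\section{Self-trapped regime}\label{app:A}

\subsection{Lower bound on the lifetime}

We truncate the phonon energy, which opens a spectral gap, and then show that the truncation is exponentially accurate. The second step uses an exponential weight as in the Combes-Thomas method \cite{Combes}. Related energy-space arguments appear in many-body theory \cite{Arad,YinLucas}.

Let $Q_-$ and $Q_>$ project onto the negative and positive spectrum of $h$. Let $Q_0=|0,1\rangle\langle0,1|$ project onto its kernel, and set $Q_+=Q_0+Q_>$. Put $g'=\min(g,\delta)$ and $E=\epsilon\kappa^2$, with a small constant $\epsilon$. Define
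\begin{equation}
\Theta=\mathbf 1(H_B\le8E),\qquad \tilde H=\Theta H\Theta ,
\end{equation}
and regard $\tilde H$ as a bounded operator on the range of $\Theta$.

Equation~(\ref{CS}) gives $\|\Theta\kappa\Phi\Theta\|\le C\sqrt\epsilon\,\kappa^2$. Moreover $Q_0\Phi Q_+=0$, by Eq.~(\ref{site0}) and because $Q_>$ lives on the other sites. For small $\epsilon$ and large $\kappa$, the diagonal blocks therefore obey
\begin{equation}
Q_-\tilde HQ_-\le-\tfrac12g'\kappa^2Q_-,\qquad
Q_+\tilde HQ_+\ge(H_B-\|K\|)Q_++\tfrac12g'\kappa^2Q_> .\label{blocks}
\end{equation}
With $\Sigma=Q_+-Q_-$, the off-diagonal blocks cancel in ${\rm Re}\langle\Sigma\psi,\tilde H\psi\rangle$. This is why the inter-band coupling need not be small.

We first bound the loss under the truncated evolution $\tilde\Psi=e^{-i\tilde Ht}\Psi_0$. Conservation of the first two moments of $\tilde H$ gives $\langle\tilde\Psi,\tilde H\tilde\Psi\rangle=0$ and $\|\tilde H\tilde\Psi\|\le C\kappa$. Let $n=\|(1-Q_0)\tilde\Psi\|$. Since $\Sigma=1-2Q_-$,
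\begin{equation}
\tfrac12g'\kappa^2n^2-\|K\|\le{\rm Re}\langle\Sigma\tilde\Psi,\tilde H\tilde\Psi\rangle=-2\,{\rm Re}\langle Q_-\tilde\Psi,\tilde H\tilde\Psi\rangle\le C\kappa n .
\end{equation}
Hence $n\le C/\kappa$ at all times.

Next we show that the range of $Q=\mathbf 1(|\tilde H|\le E)$ has exponentially little weight near the cutoff. Let $U=4E\,\mathbf 1(H_B\le4E)Q_+$, and take $\epsilon\le g'/6$. Equation~(\ref{blocks}) gives ${\rm Re}\langle\Sigma\psi,(\tilde H+U)\psi\rangle\ge3E\|\psi\|^2$, so that
\begin{equation}
\|(\tilde H+U)\psi\|\ge3E\|\psi\|.\label{gap}
\end{equation}

Conjugation with $e^{\beta H_B}$ multiplies $b_\q^\dagger$ by $e^{\beta\omega_\q}$ and $b_\q$ by $e^{-\beta\omega_\q}$. For $0<\beta\le m_B\sigma_\perp^2/4$, the function $w_\q e^{\beta\omega_\q}$ still has Gaussian decay. By Eq.~(\ref{CS}),
\begin{equation}
e^{\beta H_B}\tilde He^{-\beta H_B}=\tilde H+B,\qquad \|B\|\le C\beta\kappa\sqrt E .
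\end{equation}
We fix $\beta$, independent of $\kappa$, so that $\|B\|\le E$. The bounded operator $T=e^{\beta H_B}Q$ satisfies
\begin{equation}
(\tilde H+U)T=T\tilde HQ-BT+UT .
\end{equation}
Equation~(\ref{gap}) now gives $3E\|T\|\le2E\|T\|+4Ee^{4\beta E}$, that is, $\|T\|\le4e^{4\beta E}$.

Only the creation part $\Phi^+$ of $\Phi$ leads out of the range of $\Theta$. Therefore
\begin{equation}
\|(H-\tilde H)Q\|=\kappa\|(1-\Theta)\Phi^+Q\|
\le\kappa e^{-8\beta E}\,\|e^{\beta H_B}\Phi^+e^{-\beta H_B}\Theta\|\,\|T\|\le C\kappa^2e^{-4\beta E}.
\end{equation}
Also $\|(1-Q)\Psi_0\|\le\|\tilde H\Psi_0\|/E\le C/\kappa$. Duhamel's formula applied to $Q\Psi_0$ yields
\begin{equation}
\|(1-Q_0)\Psi(t)\|\le C/\kappa+Ct\kappa^2e^{-4\beta\epsilon\kappa^2}.
\end{equation}
This proves the bound on $\PP(t)$ and the lower bound on $\tau_p$ in Eq.~(\ref{resA}), with $c_1=2\beta\epsilon$. It also shows that the impurity stays on its site during this time.

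\subsection{Upper bound on the lifetime}

Suppose that $\PP(t)\le p$ on an interval $[0,t_1]$. We show that the impurity then radiates steadily at frequencies near $\Delta$, which the available energy allows only for a limited time. In this subsection we use the undisplaced Hamiltonian (\ref{H}), so that the impurity may be on any site.

Define $B_\q=b_\q+\kappa e^{-iq_xR}w_\q(1-u^2)/\omega_\q$ and $H_B'=\int d^3q\,\omega_\q B_\q^\dagger B_\q$. Up to the constant $\langle\Psi_0,H\Psi_0\rangle$,
\begin{equation}
H=H_B'+K+(Z-\Delta)P_0+Y(L+L^\dagger),
\end{equation}
where
\begin{equation}
Z=\kappa\int d^3q\,w_\q u^2e^{iq_xR}B_\q+{\rm h.c.},\qquad
Y=\kappa\int d^3q\,w_\q\,iu\,e^{iq_xR}B_\q+{\rm h.c.}
\end{equation}
Energy conservation and Eq.~(\ref{fields}) give
\[
\langle H_B'\rangle\le\|K\|+\Delta\PP+C\kappa\sqrt\PP\,\langle H_B'+1\rangle^{1/2}.
\]
Consequently, on $[0,t_1]$,
\begin{equation}
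\langle H_B'\rangle\le C(1+\kappa^2p),\qquad \langle H_B\rangle\le C\kappa^2,\qquad
\|Y\Psi(t)\|+\|Z\Psi(t)\|\le C(\kappa+\kappa^2\sqrt p).\label{en}
\end{equation}

For a Heisenberg operator we write $O(t)=e^{iHt}Oe^{-iHt}$. Let $\Lambda(t)=D_\q^\dagger(t)\Psi_0$ on $[0,t_1]$ and $\Lambda(t)=0$ elsewhere, and let $\hat\Lambda(\omega)=\int dt\,e^{i\omega t}\Lambda(t)$. This function depends on $\q$ only through $q_x$. Integrating $i\dot b_\q=\omega_\q b_\q+\kappa w_\q D_\q^\dagger$ gives
\begin{equation}
\kappa^2\int d^3q\,\omega_\q w_\q^2\|\hat\Lambda(\omega_\q)\|^2\le2\langle H_B\rangle_0+2\langle H_B\rangle_{t_1}\le C\kappa^2 .
\end{equation}
Restrict the integral to $\frac12\le u\le1$ and $\frac12\Delta\le\omega_\q\le\frac32\Delta$. In this region $\omega_\q w_\q^2\ge ce^{-m_B\sigma_\perp^2\omega_\q}$, and the angular integral gives $d^2q_\perp\ge c\,d\omega$. For at least one $u\in[\frac12,1]$ we therefore have
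\begin{equation}
\int_{\Delta/2}^{3\Delta/2}d\omega\,\|\hat\Lambda(\omega)\|^2\le Ce^{3m_B\sigma_\perp^2\Delta/2}.\label{rad}
\end{equation}

Fix this $u$. Put $G(t)=(e^{-iq_xR})(t)\Psi_0$ and $F(t)=(e^{-iq_xR}L)(t)\Psi_0$. The remaining terms of $D_\q^\dagger$ end in $P_0$, so on $[0,t_1]$
\begin{equation}
\Lambda=(1-u^2)G-iuF+O(\sqrt p),\qquad \|F\|\ge\sqrt{1-p}.
\end{equation}
Only the hopping fails to commute with $R$, so $\|\dot G\|\le C$. We also have $[L,H-K]=(\Delta-Z)L+Y(P_0-P_1)$, and Eq.~(\ref{en}) gives $\|i\dot F-\Delta F\|\le C(\kappa+\kappa^2\sqrt p)$.

Choose a smooth function $0\le\theta\le1$ supported in $(\frac12,\frac32)$ with $\theta(1)=1$. Let $k(s)=\frac1{2\pi}\int d\omega\,\theta(\omega/\Delta)e^{i\omega s}$. Then
\[
\int k\,ds=0,\qquad \int ke^{-i\Delta s}ds=1,\qquad \int|k|\,ds\le C,\qquad \int|sk|\,ds\le C/\kappa^2 .
\]
For $1\le t\le t_1-1$ these properties give
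\begin{equation}
\int ds\,k(s)\Lambda(t+s)=-iuF(t)+O(\sqrt p+1/\kappa).
\end{equation}
The norm of this vector is at least $1/4$ for small $p$ and large $\kappa$. Plancherel's theorem and Eq.~(\ref{rad}) now imply $t_1-2\le Ce^{3m_B\sigma_\perp^2\Delta/2}$. This proves the upper bound in Eq.~(\ref{resA}).

\section{Unstable regime}\label{app:B}

We return to Eq.~(\ref{Hd}) and take $\delta<0$. Throughout this appendix, $x\equiv e^{\lambda t}/\kappa\le1$. We solve the linearized phonon dynamics, control its nonlinear corrections, and then compare with the full Hamiltonian.

Call a function real if $f(-\q)=f(\q)^*$. Let $X=(X_1,\dots,X_8)$ consist of $y$, $z$ and the independent entries of $\Phi_{\pm1}/\kappa$. Each component is $X_a=\phi(f_a)/\kappa$ with real $f_a$, so they all commute.

On the sites $0,\pm1$, the operator $h+\Phi/\kappa$ is a real symmetric $6\times6$ matrix $\mathfrak h(X)$. By Eq.~(\ref{NR}), zero is a simple, isolated eigenvalue of $\mathfrak h(0)$. For small $X$, this eigenvalue and its real normalized eigenvector continue smoothly to
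\begin{equation}
v(X)=-\frac{y^2}{|\delta|}+O(|X|^3),\qquad
\vartheta(X)=|0,1\rangle-\frac y{|\delta|}|0,0\rangle+O(|X|^2),\label{eig}
\end{equation}
and $\vartheta$ lives on site $0$.

Define $\Pi_a=\phi(i\omega f_a)/\kappa$ and $\Gamma_{ab}=\langle f_a,\omega f_b\rangle$. With repeated indices summed, a smooth function $F(X)$ obeys
\begin{equation}
[H_B,F]=-i(\partial_aF)\Pi_a-\kappa^{-2}\Gamma_{ab}\partial_a\partial_bF,\qquad
[F,\Pi_a]=2i\kappa^{-2}\Gamma_{ab}\partial_bF.\label{comm}
\end{equation}

\subsection{Linearized phonon dynamics}

The quadratic Hamiltonian $H_2=H_B-\phi(f_o)^2/|\delta|$ does not contain $\kappa$ explicitly. It evolves fields as $e^{iH_2t}\phi(f)e^{-iH_2t}=\phi(f(t))$, where
\begin{equation}
f(t)=e^{i\omega t}f+\frac4{|\delta|}\int_0^tdt'\,e^{i\omega(t-t')}I(t')f_o,\qquad I(t)={\rm Im}\langle f_o,f(t)\rangle.\label{flow}
\end{equation}
Let $f$ be real, and write $f(t)=f_R+if_I$ with real $f_R,f_I$. Then $\zeta=\omega^{-1/2}f_I$ satisfies $\ddot\zeta=-\mathcal W\zeta$, with $\zeta(0)=0$, $\dot\zeta(0)=\omega^{1/2}f$ and
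\begin{equation}
\mathcal W=\omega^2-\frac4{|\delta|}\,|\omega^{1/2}f_o\rangle\langle\omega^{1/2}f_o| .
\end{equation}
This rank-one perturbation of $\omega^2$ has exactly one negative eigenvalue. By Eq.~(\ref{lambda}) it is $-\lambda^2$, with eigenvector proportional to $\omega^{1/2}f_o/(\omega^2+\lambda^2)$. The rest of the spectrum is nonnegative.

The spectral theorem applied to
\[
I(t)=\langle\omega^{1/2}f_o,\mathcal W^{-1/2}\sin(\mathcal W^{1/2}t)\,\omega^{1/2}f\rangle
\]
gives $|I(t)|\le Ce^{\lambda t}$. For $f=f_o$ it gives $I(t)=\delta^2\sinh(\lambda t)/(16\lambda N_2)+O(t)$. Inserting these in Eq.~(\ref{flow}), we obtain
\begin{equation}
\|f_a(t)\|\le Ce^{\lambda t},\qquad \|f_o(t)\|=|\delta|\,\mathcal Ae^{\lambda t}+O(1+t^2).\label{lin}
\end{equation}

\subsection{Nonlinear corrections}

Fix a small radius $\epsilon\le1$. Let $\rho(X)$ be $v+y^2/|\delta|$ multiplied by a smooth cutoff of scale $\epsilon$, equal to one for $|X|\le\epsilon$ and zero for $|X|\ge2\epsilon$. Equation~(\ref{eig}) gives
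\begin{equation}
|\nabla\rho|\le C\min(|X|^2,\epsilon^2),\label{rho}
\end{equation}
with $C$ independent of $\epsilon$. We consider the auxiliary dynamics
\begin{equation}
H_*=H_2+\kappa^2\rho(X),\qquad \psi(t)=e^{-iH_*t}\Omega .
\end{equation}

Let $\mathcal N=1+\int d^3q\,(1+\omega_\q)b_\q^\dagger b_\q$. The operator $H_*$ is bounded relative to $\mathcal N$, and its $n$-fold commutator with $\mathcal N$ is bounded relative to $\mathcal N^n$. The commutator theorem \cite{Reed,Frohlich} then makes $H_*$ essentially self-adjoint, with an evolution that preserves the domains of all powers of $\mathcal N$. The same holds for $H_2$. This justifies the operator manipulations below.

We claim that
\begin{equation}
\MM(t)\equiv\|\min(|X|^2,\epsilon^2)\psi(t)\|\le Cx^2.\label{M}
\end{equation}
A direct Gronwall estimate for $\|X\psi\|$ would give a rate slightly above $\lambda$, which is insufficient at times of order $\ln\kappa$. We use bounded functions of the fields instead.

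Fix $t$, $a$ and $|s|\le1/\epsilon$, and let $W(t')=\exp[is\phi(f_a(t-t'))/\kappa]$. The contribution of $H_2$ cancels in
\begin{equation}
\frac d{dt'}\,e^{iH_*t'}W(t')\psi(t')=i\kappa^2e^{iH_*t'}[\rho,W(t')]\psi(t').
\end{equation}
The unitary $W$ translates $X$ by a vector $k$, so $[\rho,W]=W[\rho(X+k)-\rho(X)]$. By Eq.~(\ref{lin}), $|k|\le C|s|e^{\lambda(t-t')}/\kappa^2$. Equation~(\ref{rho}) bounds the norm of the derivative by $C\kappa^2|k|[\MM(t')+|k|^2]$. Integration gives
\begin{equation}
\big\|e^{iH_*t}e^{isX_a}\psi(t)-e^{is\phi(f_a(t))/\kappa}\Omega\big\|
\le C|s|\int_0^tdt'\,e^{\lambda(t-t')}\MM(t')+\frac{C|s|^3x^3}\kappa .\label{weyl}
\end{equation}

Averaging over $\pm s$ turns this into an estimate for $\cos sX_a$. The Gaussian term satisfies $\|[1-\cos(s\phi(f_a(t))/\kappa)]\Omega\|\le Cs^2x^2$. We also have the pointwise inequality
\begin{equation}
\min(|X|^2,\epsilon^2)\le7\epsilon^3\sum_a\int_0^{1/\epsilon}ds\,(1-\cos sX_a),
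\end{equation}
which follows from $\min(b^2,1)\le7(1-\sin b/b)$. Combining these estimates,
\begin{equation}
\MM(t)\le C_\epsilon x^2+C_1\epsilon\int_0^tdt'\,e^{\lambda(t-t')}\MM(t'),
\end{equation}
where $C_1$ does not depend on $\epsilon$.

Now fix $\epsilon$ so that $C_1\epsilon\le\lambda/2$. Since $\int_0^te^{\lambda(t-t')}x(t')^2dt'\le x(t)^2/\lambda$, the finite number $S=\sup_{t'\le t}\MM(t')/x(t')^2$ obeys $S\le C_\epsilon+S/2$. This proves Eq.~(\ref{M}). Inserting it in Eq.~(\ref{weyl}) with $s=\pm1$ also gives
\begin{equation}
\|\sin(y)\psi(t)\|=\|f_o(t)\|/\kappa+O(x^2).\label{sin}
\end{equation}

We need two further estimates, which follow from energy conservation. Since $|\rho|\le C|X|^3$, we have $\|H_*\psi(t)\|=\|H_*\Omega\|\le C$. Let $F(X)$ be a fixed real smooth function of compact support. On this support, $|H_*-H_B|\le C\kappa^2$. The identity $FH_*F=\frac12\{F^2,H_*\}+\frac12[F,[H_B,F]]$ and Eq.~(\ref{comm}) then give $\langle F\psi,H_BF\psi\rangle\le C+C\kappa^2\|F\psi\|^2$. By Eq.~(\ref{fields}),
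\begin{equation}
\|\Pi_aF\psi\|\le C(\|F\psi\|+1/\kappa).\label{loc1}
\end{equation}
Applied to the derivatives of $F$, this shows that $\|[H_B,F]\psi\|\le C$. Writing $H_BF\psi=FH_*\psi+[H_B,F]\psi-(H_*-H_B)F\psi$, we find
\begin{equation}
\|(H_B+1)F\psi\|\le C\kappa^2.\label{loc2}
\end{equation}

\subsection{Comparison with the full Hamiltonian}

Let $\chi(X)$ be smooth, equal to one for $|X|\le\epsilon/2$ and zero for $|X|\ge\epsilon$. The vectors $\partial_a\vartheta$ and $K\vartheta$ are orthogonal to $\vartheta$, so $\mathfrak h-v$ can be inverted on them. We map phonon states to states of the full system by
\begin{equation}
\Xi=\chi\vartheta+\kappa^{-2}(iG_a\Pi_a-G_0),\qquad
G_a=\chi(\mathfrak h-v)^{-1}\partial_a\vartheta,\qquad G_0=\chi(\mathfrak h-v)^{-1}K\vartheta .
\end{equation}
The terms of order $\kappa^{-2}$ are the usual first correction of adiabatic perturbation theory \cite{Teufel}.

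For any smooth $F(X)$ supported in $|X|\le\epsilon$, with values on the sites $0,\pm1$,
\begin{equation}
HF-FH_*=[H_B,F]+KF+\kappa^2(\mathfrak h-v)F.
\end{equation}
For $F=\chi\vartheta$, the right side contains $-i\chi(\partial_a\vartheta)\Pi_a+\chi K\vartheta$. These two terms are canceled by $\kappa^2(\mathfrak h-v)$ acting on the correction. What remains is
\begin{align}
H\Xi-\Xi H_*={}&-i\vartheta(\partial_a\chi)\Pi_a+\kappa^{-2}\mathcal R,\\
\mathcal R={}&-\Gamma_{ab}\partial_a\partial_b(\chi\vartheta)+i([H_B,G_a]+KG_a)\Pi_a+iG_a[H_*,\Pi_a]-[H_B,G_0]-KG_0 .\nonumber
\end{align}

By Eq.~(\ref{comm}), each term of $\mathcal R$ is a bounded function supported in $|X|\le\epsilon$, followed by at most two factors of the form $\phi(f)/\kappa$. When $\mathcal R$ acts on $\psi$, we may therefore replace $\psi$ by $F\psi$, where $F$ is a smooth cutoff equal to one on $|X|\le2\epsilon$. Equations~(\ref{fields}) and (\ref{loc2}) give $\|\mathcal R\psi\|\le C$. The same argument gives $\|(\Xi-\chi\vartheta)\psi\|\le C/\kappa^2$.

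The function $\partial_a\chi$ vanishes for $|X|<\epsilon/2$, so $\|(\partial_a\chi)\psi\|\le Cx^2$ by Eq.~(\ref{M}). With Eqs.~(\ref{comm}) and (\ref{loc1}), we conclude that
\begin{equation}
\|(H\Xi-\Xi H_*)\psi(t)\|\le C(x^2+1/\kappa).
\end{equation}
Initially $\|\Xi\Omega-\Psi_0\|\le C/\kappa$. Duhamel's formula therefore yields
\begin{equation}
\|\Psi(t)-\chi\vartheta\,\psi(t)\|\le C\Big(x^2+\frac{1+t}\kappa\Big).
\end{equation}

By Eq.~(\ref{eig}), the lower-band component of $\chi\vartheta$ is $-\sin(y)/|\delta|+O(\min(|X|^2,\epsilon^2))$. Equations~(\ref{lin}), (\ref{M}) and (\ref{sin}) now give the onset law in Eq.~(\ref{resC}).

For $x\le1$, this law implies $\sqrt\PP=\mathcal Ax+O(x^2)+o(1)$ uniformly as $\kappa\to\infty$. The first crossing of a small level $p$ thus occurs at $x=(\sqrt p/\mathcal A)[1+O(\sqrt p)]$, which is the stated formula for $\tau_p$.

\section{Non-resonance condition for a specific lattice}\label{app:NR}

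In Ref.~\cite{Yin}, $V_x$ is nine recoil energies and $V_\perp=25V_x$. Hence $r=1/5$ and $d=\pi\sqrt3\,\sigma_x>5.44\sigma_x$. We measure lengths in units of $\sigma_x$, and $O_j$, $\mu$ and $\eta$ in units of $(2\pi m_B\xi\sigma_x)^{-1}$.

The expectation of $O_j$ in a normalized band state is the mean of $e^{-2|\mathbf r-\mathbf r'|/\xi}/|\mathbf r-\mathbf r'|$. Here $\mathbf r$ is distributed with that orbital on site $j$, and $\mathbf r'$ independently with the upper orbital on site $0$. The same mean for two upper orbitals on site $0$ is $\mu$. Using $e^{-2b/\xi}/b\ge1/b-2/\xi$ and Eq.~(\ref{muk}) at $\ell=0$, we get
\begin{equation}
\mu\ge(2\pi)^{-1/2}\big(\mathcal K_0-\mathcal K_1+\tfrac34\mathcal K_2\big)-2/\xi>0.99-2/\xi .
\end{equation}

For $j\neq0$, write the longitudinal separation as $|j|d-n$, so that $\mathbb E\,n^2\le3$. The transverse average of the Coulomb kernel is at most $\sqrt{\pi/2}/\sigma_\perp<2.81$. For $n\le4.9$ it is also at most $1/(5.44-n)$. It is therefore bounded by $0.2+0.11n^2$ for every $n$, and $0\le O_j\le0.53$.

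For $\xi\ge10$ this gives $h_j\ge2(0.79-0.53)-\eta$. Equation~(\ref{NR}) follows at fixed bare gap and large $\kappa$.

\end{document}
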